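\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathbb{F}_l}
\newcommand{\Ql}{\mathbb{Q}_l}
\newcommand{\Zl}{\mathbb{Z}_l}
\newcommand{\bQl}{\overline{\mathbb{Q}}_l}
\newcommand{\galQ}{\Gamma_{\mathbb{Q}}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\op}[1]{\operatorname{#1}}

\begin{document}

\title{Reductive $l$-adic monodromy groups over $\Q$ via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Shiang Tang's theorem that every connected reductive group is, for all large $l$, the Zariski closure of the image of an $l$-adic representation of $\op{Gal}(\overline{\Q}/\Q)$. We choose three auxiliary primes for each simple root and solve Koch's relations for the resulting pro-$l$ Galois group by Hensel's lemma. The argument is the same for all root systems and uses no Selmer groups or lifting theorems. It gives explicit bounds for $l$ and for the number of ramified primes.
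\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group, let $l$ be a prime, and let $\galQ=\op{Gal}(\overline{\Q}/\Q)$. The algebraic monodromy group of a continuous homomorphism
$$\rho:\galQ\to G(\bQl)$$
is the Zariski closure of its image. The inverse Galois problem suggests the following question.

Question: Can $\rho$ be chosen so that its algebraic monodromy group is all of $G$?

Shiang Tang showed that the answer is yes whenever $l$ is large in terms of $G$ (\cite[Theorem 1.1]{tang18}). We give a new proof of that theorem, in the following more precise form.

\begin{thm}[Main Theorem]\label{main}
Let $G$ be a connected reductive algebraic group whose derived group has rank $n$ and dimension $d$. For every prime $l>3nd$ there is a continuous homomorphism
$$\galQ\to G(\bQl)$$
that has Zariski-dense image and is ramified at no more than $3n+1$ primes.
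\end{thm}

The center of $G$ is easy to deal with, and the essential case is the following one.

\begin{thm}\label{key}
Let $G$ be a split, simply-connected semisimple group over $\Zl$, of rank $n\geq1$ and dimension $d$, where $l>3nd$. Then there are primes $q_1,\dots,q_{3n}$ and a continuous homomorphism
$$\rho:\galQ\to G(\Zl)$$
that has open image, is trivial modulo $l$, and is unramified outside $\{l,q_1,\dots,q_{3n}\}$.
\end{thm}

The proof in \cite{tang18} constructs a mod $l$ representation for each Dynkin type and lifts it by variants of the method of Ramakrishna and Patrikis (\cite{ram02}, \cite{pat16}). It quotes \cite{pat16} for the types $G_2,F_4,E_8$, and it needs a lifting theorem of Fakhruddin, Khare and Patrikis to reach all large $l$. Tang's second proof (\cite{tang22}) is uniform in the type and gives open image for semisimple $G$, but it rests on the relative deformation theory of \cite{fkp}. Constructions with very little ramification are due to Greenberg, Cornut--Ray, Maire and Anwesh Ray (\cite{gre}, \cite{cr}, \cite{maire}, \cite{ray}). Their hypotheses exclude $\op{SL}_2$, for which $\rho$ is necessarily even.

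The most economical earlier route that we know to Tang's theorem goes through work of Hajir, Larsen, Maire and Ramakrishna (\cite{hlmr}). For odd $l$, they map $\galQ$ onto an open subgroup of any $l$-adic Lie group whose Lie algebra is `pluperfect', as split semisimple algebras are. Following Scholz and Reichardt, they solve an infinite sequence of central embedding problems. Each solution is corrected by a global character with prescribed restrictions at all the primes used so far. The correction introduces a new ramified prime, and a group-theoretic condition on the target ensures that this prime causes no obstruction later.

We share with \cite{hlmr} the use of a pro-$l$ image and of Koch's local-global principle for relations. We do without the infinite sequence of primes, the correcting characters and the local lifts that must be carried along. Our arithmetic is finished once $3n$ primes have been chosen, and what remains is one explicit system of quadratic equations over $\Fl$. The results of \cite{hlmr} go further in other directions, as they allow all odd $l$, other base fields and non-analytic groups. On the other hand, their representations are tame, so the Fontaine--Mazur conjecture predicts that they are ramified at infinitely many primes.

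We now describe the proof of Theorem \ref{key}. By a classical theorem of Helmut Koch, the maximal pro-$l$ quotient of $\galQ$ unramified outside $l$ and $r$ primes $q_i\equiv 1+l \pmod{l^2}$ has generators $x_0,\dots,x_r$ and defining relations
$$y_ix_iy_i^{-1}=x_i^{q_i}\qquad(1\leq i\leq r).$$
The words $y_i$ are not known explicitly. However, their exponent sums $a_{ij}$ modulo $l$ in $x_1,\dots,x_r$ are power residue symbols, which we can prescribe by choosing the primes (Section 2). If we substitute $x_j=\exp(lX_j)$, the leading terms of the relations are
\begin{equation}\label{intro eq}
\Big[X_0+\sum_{j=1}^r a_{ij}X_j,\;X_i\Big]=X_i\qquad(1\leq i\leq r).
\end{equation}
A solution of (\ref{intro eq}) modulo $l$ with surjective Jacobian lifts to a solution of the true relations, whatever the unknown terms may be (Section 3). We write down such a solution using three nilpotent elements in the $\mf{sl}_2$ of each simple root (Section 4).

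The idea of building Galois representations from generators and relations of a pro-$l$ group appears in Nigel Boston's paper \cite{bos}. The equations (\ref{intro eq}) without $X_0$ are the relations of John Labute's linking algebra (\cite{lab14}). He used it to rule out tame representations, and he found that for certain triples of primes it has an $\mf{sl}_2$ quotient spanned by three nilpotent generators; compare the equitable basis of $\mf{sl}_2$ in \cite{bt}. Without $X_0$ the system is square and invariant under conjugation, so its Jacobian at such a solution cannot be surjective. What we add is that the one extra unknown, which comes from ramification at $l$, does two things: it makes the Jacobian surjective, and it joins the triples of the different simple roots.

\textbf{Notation}: Homomorphisms of topological groups are continuous, and Frobenius elements are arithmetic. We write $\Gamma_K$ for the absolute Galois group of a field $K$. A Dirichlet character is viewed as a character of $\galQ$ through the action on roots of unity. In Sections 2--4 the prime $l$ is odd. We write $\mc F$ for the free pro-$l$ group on $x_0,\dots,x_r$, and $\nu_j:\mc F\to\Fl$ for the homomorphism with $\nu_j(x_i)=\delta_{ij}$.

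\section{Constructions of pro-$l$ Galois groups}

This section contains all the number theory needed for Theorem \ref{key}. Both results are known, and we include their short proofs.

\subsection{Primes with prescribed linking numbers}

\begin{defn}
Let $a=(a_{ij})$ be an $r\times r$ matrix over $\Fl$. Distinct primes $q_1,\dots,q_r$ \emph{realize} $a$ if they are all congruent to $1+l$ modulo $l^2$, and there are surjective homomorphisms $\chi_j:(\Z/q_j\Z)^\times\to\Fl$ such that $\chi_j(q_i)=a_{ij}$ for all $i\neq j$.
\end{defn}

The next lemma is a variant of \cite[Proposition 6.1]{lab06}. See \cite{fhl} and \cite{feu} for versions over number fields.

\begin{lem}\label{primes}
Every $r\times r$ matrix $a$ over $\Fl$ is realized by some primes $q_1,\dots,q_r$.
\end{lem}
\begin{proof}
Fix a primitive $l$-th root of unity $\zeta$. Suppose that $q_j$ and $\chi_j$ have been chosen for $j<i$, and put
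$$K=\Q(\mu_{l^2q_1\cdots q_{i-1}}),\qquad L=K(\sqrt[l]{q_1},\dots,\sqrt[l]{q_{i-1}}).$$
If $b\in\Q$ is not an $l$-th power, then $x^l-b$ is irreducible and has both real and non-real roots, so it has no root in the abelian field $K$. Hence $\op{Gal}(L/K)\cong\mu_l^{i-1}$ by Kummer theory. We can therefore find $\sigma\in\op{Gal}(L/\Q)$ that acts on $\mu_{l^2}$ by $1+l$ and satisfies
$$\chi_j(\sigma)=a_{ij},\qquad \sigma(\sqrt[l]{q_j})=\zeta^{a_{ji}}\sqrt[l]{q_j}\qquad(1\leq j<i).$$
By Chebotarev's theorem, $\sigma$ is the Frobenius element of a prime $\mf q$ of $L$ lying over a rational prime $q_i\notin\{l,q_1,\dots,q_{i-1}\}$. Then $q_i\equiv1+l\pmod{l^2}$ and $\chi_j(q_i)=a_{ij}$ for $j<i$. Define $\chi_i$ by
$$b^{(q_i-1)/l}\equiv\zeta^{\chi_i(b)}\pmod{\mf q}.$$
It is surjective, and $\chi_i(q_j)=a_{ji}$ for $j<i$.
\end{proof}

\subsection{Koch's presentation}

The following theorem is due to Koch (\cite[Chapter 11]{koch}).

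\begin{thm}\label{koch}
Suppose that $q_1,\dots,q_r$ realize $a$. Let $\Gamma$ be the Galois group of the maximal pro-$l$ extension of $\Q$ unramified outside $S=\{l,q_1,\dots,q_r\}$. Then $\Gamma$ has a pro-$l$ presentation
$$\langle x_0,\dots,x_r\mid y_ix_iy_i^{-1}=x_i^{q_i},\ 1\leq i\leq r\rangle,$$
where the $y_i\in\mc F$ satisfy $\nu_0(y_i)=1$ and $\nu_j(y_i)=a_{ij}$ for $1\leq j\leq r$.
\end{thm}
\begin{proof}
Define $\chi_0:(\Z/l^2\Z)^\times\to\Fl$ by $\chi_0(1+l)=1$. By the Kronecker--Weber theorem, $\chi_0,\dots,\chi_r$ is a basis of $\op{Hom}(\Gamma,\Fl)$. For $i\geq1$, the maximal pro-$l$ quotient of $\Gamma_{\Q_{q_i}}$ is generated by a Frobenius element $\sigma_i$ and a generator $\tau_i$ of inertia, with the single relation $\sigma_i\tau_i\sigma_i^{-1}=\tau_i^{q_i}$. We use the same letters for their images in $\Gamma$. Normalize these $\tau_i$, and choose $\tau_0\in\Gamma$, so that $\chi_j(\tau_i)=\delta_{ij}$ for $0\leq i,j\leq r$. Then $x_j\mapsto\tau_j$ defines a surjection $\mc F\to\Gamma$. After multiplying $\sigma_i$ by a power of $\tau_i$, we have $\chi_i(\sigma_i)=a_{ii}$, and any preimage $y_i\in\mc F$ of $\sigma_i$ has the stated exponent sums. The group $P$ with the above presentation now maps onto $\Gamma$.

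Suppose that $P\to\Gamma$ is not injective. As $P$ is pro-$l$, the map factors through a quotient $\widetilde\Gamma$ of $P$ that is a central extension
$$1\to\Fl\to\widetilde\Gamma\to\Gamma\to1.$$
The obstruction to lifting $\galQ\to\Gamma$ to $\widetilde\Gamma$ lies in $H^2(\galQ,\Fl)$, and it vanishes locally at every prime. At $p\notin S$, we lift the Frobenius element. At $q_i$, we send $\tau_i,\sigma_i$ to the images of $x_i,y_i$. At $l$, we have $H^2(\Gamma_{\Ql},\Fl)=0$ by local duality, because $\mu_l\not\subset\Ql$. Since $[\Q(\mu_l):\Q]$ is prime to $l$, restriction embeds $H^2(\galQ,\Fl)$ in the Brauer group of the totally complex field $\Q(\mu_l)$. A locally trivial Brauer class is trivial, by the Brauer--Hasse--Noether theorem. So there is a lift $\psi:\galQ\to\widetilde\Gamma$.

For $p\notin S$, the restriction of $\psi$ to inertia at $p$ takes values in $\Fl$. It is trivial for almost all $p$, since $\Fl$ injects into a finite quotient of $\widetilde\Gamma$. When it is nontrivial, the tame relation forces $p\equiv1\pmod l$, so it agrees on inertia with a Dirichlet character $(\Z/p\Z)^\times\to\Fl$. Dividing $\psi$ by these characters gives a lift unramified outside $S$, and hence a section $\Gamma\to\widetilde\Gamma$. Thus $\widetilde\Gamma\cong\Gamma\times\Fl$ needs $r+2$ generators, which is impossible for a quotient of $P$.
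\end{proof}

\section{Hensel's lemma for Koch's relations}

Let $G$ be a smooth closed subgroup scheme of $\op{GL}_N$ over $\Zl$, and let $\mf g$ be the Lie algebra of its special fiber. For an $r\times r$ matrix $a$ over $\Fl$, define $R_a=(R_1,\dots,R_r):\mf g^{r+1}\to\mf g^r$ by
$$R_i(X_0,\dots,X_r)=[Y_i,X_i]-X_i,\qquad Y_i=X_0+\sum_{j=1}^ra_{ij}X_j.$$

\begin{defn}
A zero $\xi\in\mf g^{r+1}$ of $R_a$ is \emph{good} if its components generate the Lie algebra $\mf g$, and the differential $R':\mf g^{r+1}\to\mf g^r$ of $R_a$ at $\xi$ is surjective.
\end{defn}

\begin{thm}\label{hensel}
Suppose that $R_a$ has a good zero $\xi$ and that $q_1,\dots,q_r$ realize $a$. Then there is a homomorphism $\rho:\galQ\to G(\Zl)$ that has open image, is trivial modulo $l$, and is unramified outside $\{l,q_1,\dots,q_r\}$.
\end{thm}
\begin{proof}
Let $M=M_N(\Zl)$ and $\Lambda=\op{Lie}(G)=M\cap\op{Lie}(G_{\Ql})$, so that $\Lambda/l\Lambda=\mf g$. We represent elements of $\Fl$ by integers, and so regard $R_a$ as a map $\Lambda^{r+1}\to\Lambda^r$. Let $\mc A$ be the set of maps $\phi:\Lambda^{r+1}\to M$ such that, for every $m\geq1$, the class of $\phi(X)$ modulo $l^m$ depends only on $X$ modulo $l^m$. This is a $\Zl$-algebra which contains the coordinate maps $X_j$ and is closed under pointwise limits.

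Put $g_j=\exp(lX_j)$. As $l$ is odd, the numbers $l^m/m!$ for $m\geq2$ lie in $l^2\Zl$ and tend to zero. Hence
$$g_j^{\pm1}\in1\pm lX_j+l^2\mc A.$$
The values of $g_j$ lie in the pro-$l$ group $G(\Zl)\cap(1+lM)$, so every $w\in\mc F$ can be evaluated at $g=(g_0,\dots,g_r)$. We have
\begin{equation}\label{word}
w(g)\in1+l\sum_{j=0}^r\nu_j(w)X_j+l^2\mc A.
\end{equation}
Indeed, for a finite word this follows by multiplying out, and a general $w$ is a limit of finite words having the same $\nu_j$.

Let $y_i$ be as in Theorem \ref{koch}, and define
$$\Psi_i(X)=l^{-1}\big(y_i(g)\,X_i\,y_i(g)^{-1}-q_iX_i\big)\in\op{Lie}(G_{\Ql}).$$
By (\ref{word}), $y_i(g)^{\pm1}\in1\pm lY_i+l^2\mc A$. Together with $q_i\equiv1+l\pmod{l^2}$, this gives
$$\Psi_i\in R_i+l\mc A.$$
So $\Psi=(\Psi_1,\dots,\Psi_r)$ maps $\Lambda^{r+1}$ to $\Lambda^r$. If $X$ lifts $\xi$, then $\Psi(X)\equiv0\pmod l$, and
$$\Psi(X+l^mU)\equiv\Psi(X)+l^mR'(U\bmod l)\pmod{l^{m+1}}$$
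for all $m\geq1$ and $U\in\Lambda^{r+1}$. As $R'$ is surjective, a lift of $\xi$ that is a zero of $\Psi$ modulo $l^m$ can be changed by a multiple of $l^m$ into a zero modulo $l^{m+1}$. In the limit we obtain a lift $X$ of $\xi$ with $\Psi(X)=0$.

For this $X$ we have
$$y_i(g)\,g_i\,y_i(g)^{-1}=\exp(lq_iX_i)=g_i^{q_i}\qquad(1\leq i\leq r).$$
By Theorem \ref{koch}, $x_j\mapsto g_j$ defines a homomorphism $\rho:\galQ\to\Gamma\to G(\Zl)$. Its image is closed, so it is an $l$-adic Lie subgroup (\cite[Part II, Chapter V]{serre}). It contains $\exp(l\Zl X_j)$, so its Lie algebra contains every $X_j$. By Nakayama's lemma, the $X_j$ generate the Lie algebra $\Lambda$. Hence the image is open.
\end{proof}

\section{Simply-connected semisimple groups as monodromy groups}

In this section we prove Theorem \ref{key}. By Lemma \ref{primes} and Theorem \ref{hensel}, it is enough to prove the following statement about the Lie algebra $\mf g$ over $\Fl$.

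\begin{prop}\label{zero}
Let $G$ and $l$ be as in Theorem \ref{key}. There is a $3n\times3n$ matrix $a$ over $\Fl$ such that $R_a$ has a good zero.
\end{prop}

Write $\mf g=\mf t\oplus\bigoplus_\beta\mf g_\beta$ for the root decomposition and $\Delta$ for a set of simple roots, and view the roots as linear forms on $\mf t$. Since $l>3nd$, we have $l>6$ and $l>n+1$. This has three standard consequences.
\begin{enumerate}
\item[(i)] $\Delta$ is a basis of $\mf t^*$, since the Cartan determinant has no prime factor larger than $n+1$.
\item[(ii)] If $\alpha\in\Delta$, no root $\beta\neq\pm\alpha$ vanishes on $\mf t_\alpha:=\ker\alpha$, since the coefficients of a root in terms of $\Delta$ are at most $6$ in absolute value.
\item[(iii)] The $\mf g_{\pm\alpha}$ for $\alpha\in\Delta$ generate $\mf g$, since the simple coroots span $\mf t$ and the Chevalley constants $N_{\beta,\gamma}$ are at most $3$ in absolute value.
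\end{enumerate}
For $\alpha\in\Delta$, let $h_\alpha\in\mf t$ be half the coroot, and choose $e_\alpha\in\mf g_\alpha$ and $f_\alpha\in\mf g_{-\alpha}$ so that
$$[h_\alpha,e_\alpha]=e_\alpha,\qquad[h_\alpha,f_\alpha]=-f_\alpha,\qquad[e_\alpha,f_\alpha]=h_\alpha.$$

\subsection{The equations and their solution}

Let $t\in\mf t$ be an element, to be chosen in Section 4.2. We write $T$ for $X_0$, and we index the other $3n$ unknowns by the pairs $(\alpha,s)$ with $\alpha\in\Delta$ and $s\in\{-1,0,1\}$. Make the invertible linear change of variables
$$X_{\alpha,s}=F_\alpha+sH_\alpha-\tfrac12s^2E_\alpha,$$
and let $a$ be the block diagonal matrix for which
$$Y_{\alpha,s}=T-(1+\alpha(t))H_\alpha+sE_\alpha.$$
Fix $\alpha$, omit it from the subscripts of $E,F,H,e,f,h$, and put $\lambda=\alpha(t)$. Expanding in powers of $s$ gives $R_{\alpha,s}=A+sB-\tfrac12s^2C$, where
\begin{align*}
A&=[T-(1+\lambda)H,\,F]-F,\\
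B&=[T,H]+[E,F]-H,\\
C&=[T+(1-\lambda)H,\,E]-E.
\end{align*}
So we may replace the three maps $R_{\alpha,s}$ by $A,B,C$. These vanish at $(T,E,F,H)=(t,e,f,h)$. Therefore
$$\xi:\qquad T=t,\qquad(E_\alpha,F_\alpha,H_\alpha)=(e_\alpha,f_\alpha,h_\alpha)\quad(\alpha\in\Delta)$$
is a zero of $R_a$. Its components generate $\mf g$ by (iii).

\subsection{The Jacobian}

To finish the proof of Proposition \ref{zero}, we choose $t$ so that the differential at $\xi$ is surjective. We now use $T,E,F,H$ for the components of a tangent vector, and we only take $T\in\mf t$. With $u=\alpha(T)$, the differentials of $A,B,C$ are
\begin{align*}
A'&=[t-(1+\lambda)h,\,F]-F-(1+\lambda)[H,f]-uf,\\
B'&=[t,H]-H+[E,f]+[e,F],\\
C'&=[t+(1-\lambda)h,\,E]-E+(1-\lambda)[H,e]+ue.
\end{align*}
By (i), the numbers $u$ for the different simple roots can be chosen independently. So it suffices to make the map
$$J_\alpha:\Fl\oplus\mf g^3\to\mf g^3,\qquad(u,F,H,E)\mapsto(A',B',C')$$
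surjective for each $\alpha\in\Delta$. Decompose
$$\mf g=\mf t_\alpha\oplus\mf s\oplus\mf m,\qquad\mf s=\langle e,h,f\rangle,\qquad\mf m=\bigoplus_{\beta\neq\pm\alpha}\mf g_\beta.$$
The summands are stable under $\mf t$ and $\mf s$. So $J_\alpha$ is the direct sum of three maps, which we treat in turn.

\emph{The map $\mf t_\alpha^3\to\mf t_\alpha^3$.} This is multiplication by $-1$.

\emph{The map $\Fl\oplus\mf s^3\to\mf s^3$.} We claim that it is surjective if $\lambda\neq0$. Write $E=E_+e+E_0h+E_-f$, and similarly for $F$ and $H$. Then
\begin{align*}
A'&=-2F_+\,e-\big(F_0+(1+\lambda)H_+\big)h+\big((1+\lambda)H_0-u\big)f,\\
B'&=-\big(F_0+(1-\lambda)H_+\big)e+\big(E_++F_--H_0\big)h-\big(E_0+(1+\lambda)H_-\big)f,\\
C'&=\big((1-\lambda)H_0+u\big)e-\big(E_0+(1-\lambda)H_-\big)h-2E_-\,f.
\end{align*}
Suppose that all nine coefficients vanish. Then $F_+=E_-=0$. The two coefficients containing $F_0$ differ by $2\lambda H_+$, so $H_+=F_0=0$. In the same way, $H_-=E_0=0$. The two containing $u$ add up to $2H_0$, so $H_0=u=0$. The only condition left is $E_++F_-=0$. Thus the kernel is a line in a space of dimension $10$, and the image has dimension $9$.

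\emph{The map $\mf m^3\to\mf m^3$.} Its matrix entries are affine functions of $t$, so its determinant $D_\alpha(t)$ is a polynomial of degree at most $3\dim\mf m$. For $t\in\mf t_\alpha$ we have $\lambda=0$, and the map is the sum of $(\op{ad}t)^{\oplus3}$ and a map independent of $t$. The restriction of the polynomial $D_\alpha$ to $\mf t_\alpha$ therefore has top-degree part
$$\prod_{\beta\neq\pm\alpha}\beta^3.$$
This is nonzero by (ii), so $D_\alpha$ is a nonzero polynomial. (If $\mf m=0$, then $D_\alpha=1$.)

We conclude that $\xi$ is good whenever
$$\prod_{\alpha\in\Delta}\alpha(t)D_\alpha(t)\neq0.$$
The left side is a nonzero polynomial in $t$ of degree less than $3nd$, hence less than $l$, so it does not vanish at every point of $\mf t\cong\Fl^n$. This proves Proposition \ref{zero} and Theorem \ref{key}. \hfill$\Box$

The following example is not needed in the sequel. It shows how explicit the construction is.

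\begin{exmpl}
For $G=\op{SL}_2$ we have $\mf t_\alpha=\mf m=0$, so $t=h$ gives a good zero for every odd $l$. Let $q_1,q_2,q_3\equiv1+l\pmod{l^2}$ be distinct primes such that the ratio of any two is not an $l$-th power modulo the third. In each column of our matrix $a$ the two off-diagonal entries are distinct, because
$$Y_{\alpha,s}-Y_{\alpha,s'}=(s-s')(2X_{\alpha,0}-X_{\alpha,1}-X_{\alpha,-1}).$$
With the $\chi_j$ suitably scaled, the primes therefore realize a matrix of the form $(a_{ij}+c_j)$. Its equations are obtained from those of $a$ by substituting $X_0+\sum_jc_jX_j$ for $X_0$, so Theorem \ref{hensel} applies. For $l=3$ the primes $13,31,139$ qualify, since
$$(31^4,139^4)\equiv(1,9),\qquad(13^{10},139^{10})\equiv(5,1),\qquad(13^{46},31^{46})\equiv(96,42)$$
modulo $13$, $31$ and $139$ respectively. Hence there is a homomorphism $\galQ\to\op{SL}_2(\Z_3)$ with open image, unramified outside $\{3,13,31,139\}$.
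\end{exmpl}

\section{Reductive groups as monodromy groups}

\begin{lem}\label{torus}
For every prime $l$ and every $c\geq0$, there is a homomorphism $\theta:\galQ\to\mathbb G_m^c(\Ql)$ that has Zariski-dense image and is unramified outside $l$.
\end{lem}
\begin{proof}
Let $\eta:\galQ\to\Zl$ be a surjection given by the cyclotomic $\Zl$-extension. Choose distinct primes $p_1,\dots,p_c$ different from $l$, put $u_i=p_i^{l-1}\in1+l\Zl$, and let $\theta=(u_1^\eta,\dots,u_c^\eta)$. The $u_i$ are multiplicatively independent, so no nontrivial character of $\mathbb G_m^c$ is trivial on the image of $\theta$. Hence the image lies in no proper algebraic subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Over $\bQl$ there is a surjective homomorphism $\widetilde G\times\mathbb G_m^c\to G$, where $\widetilde G$ is the simply-connected cover of the derived group and $c=\dim Z(G)$. If $\widetilde G$ is trivial, Lemma \ref{torus} suffices. Otherwise, apply Theorem \ref{key} to the split model of $\widetilde G$ over $\Zl$. The image of the resulting $\rho$ is open in $\widetilde G(\Ql)$, so it is Zariski-dense in the connected group $\widetilde G$.

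Let $\theta$ be as in Lemma \ref{torus}, and let $I$ be the Zariski closure of the image of $(\rho,\theta)$ in $\widetilde G\times\mathbb G_m^c$. It maps onto both factors. Its derived group lies in $\widetilde G\times1$ and maps onto $[\widetilde G,\widetilde G]=\widetilde G$. So $I$ contains $\widetilde G\times1$, and it is therefore the whole product. The composite of $(\rho,\theta)$ with the map to $G$ has Zariski-dense image and is unramified outside $\{l,q_1,\dots,q_{3n}\}$.
\end{proof}

\end{document}
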